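\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{Int}

\begin{document}

\title{A short proof that nerves of good covers are unrecognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite family of open subsets of $\R^d$ is a \emph{good cover} if all its
nonempty intersections are contractible. Tancer and Tonkonog proved that, for
every fixed $d\geq 5$, no algorithm recognizes the nerves of good covers in
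$\R^d$.

We give a short proof of their theorem. As in the original, the source of
undecidability is Novikov's theorem on sphere recognition. The reduction only
deletes a vertex from a barycentric subdivision, and we verify it with a
partition of unity and a lift to the universal covering space. The same
argument, with no changes, handles covers by open balls and acyclic covers.
\end{abstract}

\section{Introduction}

Helly's theorem and many of its relatives restrict the ways in which convex
sets in $\R^d$ can intersect. Helly himself found that convexity may be
replaced by a topological condition on the intersections~\cite{helly30}, and a
large theory has grown from this; see the
surveys~\cite{tancer13,patak-patakova26}. This paper concerns the problem of
deciding which intersection patterns occur under such a condition.

\heading{Nerves and topological $d$-representability.}
By a \emph{cover in $\R^d$} we mean a finite family $\{U_v\}_{v\in V}$ of open
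subsets of $\R^d$, whose union may be smaller than $\R^d$. For nonempty
$\sigma\subseteq V$ we write $U_\sigma:=\bigcap_{v\in\sigma}U_v$. The
\emph{nerve} of the cover is the simplicial complex whose nonempty faces are
the sets $\sigma$ with $U_\sigma\neq\emptyset$.

\begin{definition}
A cover is \emph{good} if every nonempty $U_\sigma$ is contractible. Nerves of
good covers in $\R^d$, and complexes isomorphic to them, are called
\emph{topologically $d$-representable}.
\end{definition}

Nerves of convex sets in $\R^d$ can be recognized by an algorithm
(see~\cite{tancer13}). Tancer and Tonkonog showed that this fails for good
covers. Our aim is a simpler proof of their result.

\begin{theorem}[\cite{tancer-tonkonog13}]
\label{t:main}
Fix $d\geq 5$. No algorithm decides, for a finite simplicial complex on the
input, whether it is topologically $d$-representable.
\end{theorem}

\heading{Two more kinds of covers.}
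The theorem has two companions, one for a narrower class of covers and one for
a wider class.

\begin{definition}
A cover in $\R^d$ is a \emph{cover by balls} if every nonempty $U_\sigma$ is
homeomorphic to an open $d$-ball. It is \emph{acyclic} if every nonempty
$U_\sigma$ has the integral homology of a point.
\end{definition}

\begin{theorem}[\cite{tancer-tonkonog13}]
\label{t:variants}
Fix $d\geq 5$. No algorithm recognizes the nerves of covers by balls in $\R^d$,
and no algorithm recognizes the nerves of acyclic covers in $\R^d$.
\end{theorem}

\heading{Earlier work.}
Matou\v{s}ek, Tancer and Wagner~\cite{mtw11} deduced the undecidability of
embeddability into $\R^d$ from Novikov's theorem (Theorem~\ref{t:novikov}
below). Tancer and Tonkonog adapted this scheme to nerves, and theirs is the
only previous proof of Theorem~\ref{t:main} that we know of.\footnote{Chen,
Frick and Shiu~\cite{cfs19} proved undecidability for the \emph{codes} of good
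covers. That is a different problem: a code records more than the nerve, and
the ambient dimension is not prescribed.}
They remove a simplex from a homology sphere and attach a collar to the hole.
If the homology sphere is a PL sphere, they build a cover from derived
neighborhoods of collapsible complexes. Otherwise they exclude a cover by
Alexander duality for \v{C}ech cohomology, naturality of the Nerve Theorem, and
the Seifert--van Kampen theorem. Acyclic covers require a further construction,
which converts them into good covers in a higher dimension.

We keep the scheme of the reduction. We also keep an idea
from~\cite{tancer-tonkonog13}: the sets surrounding the hole separate the
ambient space, whose simple connectivity can then be exploited. Two changes
make the proof short.
\begin{itemize}
\item We delete a vertex. In the case of a sphere, the open stars of the other
vertices are then already the required cover.
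\item We do not study the complement of the sets surrounding the hole. Instead
we choose one connected cycle in their union, and we take its outside as the
set of the deleted vertex. This gives a map from $\R^d$ to the manifold, which
we lift to the universal covering space.
\end{itemize}
As a result we need no collar, no duality, no \v{C}ech cohomology, no
Seifert--van Kampen theorem and no regular neighborhoods, and
Theorem~\ref{t:variants} needs no separate proof. Apart from Novikov's theorem,
we use only textbook topology.

Section~\ref{s:method} reduces both theorems to two propositions, which are
proved in Sections~\ref{s:sphere} and~\ref{s:fund}.

\section{Preliminaries}
\label{s:prelim}

Everything in this section is classical; general references
are~\cite{hatcher02,munkres84,rourke-sanderson72}. From now on, all chains and
homology groups have coefficients in $\Z_2$. Thus a simplicial or cellular
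chain is a finite set of cells, and its \emph{support} is the union of these
closed cells.

\heading{Simplicial complexes.}
We use the same letter for a complex $K$ and its geometric realization, and
$V(K)$ is its vertex set. A subcomplex $L$ is \emph{induced} if it contains
every face of $K$ whose vertices all lie in $V(L)$. For a vertex $w$, the
complex $K-w$ consists of the faces not containing $w$, and the \emph{link} of
$w$ consists of the faces $\tau\in K-w$ with $\tau\cup\{w\}\in K$.

The \emph{open star} $O_v$ of a vertex $v$ is the set of points of $K$ whose
barycentric coordinate at $v$ is positive. The set
$O_\sigma:=\bigcap_{v\in\sigma}O_v$ is nonempty exactly when $\sigma\in K$. In
that case it is star-shaped about the barycentre of $\sigma$, and so it is
contractible.

\heading{Triangulated manifolds.}
A \emph{triangulated $d$-manifold} is a simplicial complex $M$ whose
realization is a connected topological $d$-manifold without boundary. It is
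\emph{closed} if the complex is finite. We use two standard facts, for
$d\geq2$.
\begin{description}
\item[(M1)] Every $(d-1)$-face lies in exactly two $d$-faces, and any two
$d$-faces are joined by a sequence of $d$-faces in which consecutive members
share a $(d-1)$-face. Hence a nonzero simplicial $d$-cycle contains all
$d$-faces of $M$.
\item[(M2)] The link $L$ of a vertex $w$ has the homology of $S^{d-1}$. The
nonzero element of $H_{d-1}(L)$ is the sum $[L]$ of all $(d-1)$-faces of $L$.
In $M$ it is the boundary of $w*[L]$, the sum of the $d$-faces containing $w$.
\end{description}

\heading{Grid chains.}
Let $W\subseteq\R^d$ be open, and let $W_n$ be the union of those closed cubes
of the grid $2^{-n}\Z^d$ that lie in $W$. A \emph{grid chain} in $W$ is a
cellular chain of one of the cubical complexes $W_1\subseteq
W_2\subseteq\cdots$. Each compact subset of $W$ lies in some $W_n$. Therefore
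every homology class of $W$ is represented by a grid cycle, and a grid cycle
that is null-homologous in $W$ becomes the boundary of a grid chain in $W$
after the grid is refined.

\heading{The nerve map.}
Let $\{U_v\}$ be a cover in $\R^d$ with union $W$ and nerve $K$. Put
$\varphi_v(x):=\min\{1,\dist(x,\R^d\setminus U_v)\}$. The \emph{nerve map} of
the cover is
$$
p\colon W\to K,\qquad
p(x):=\frac{\sum_v\varphi_v(x)\,v}{\sum_v\varphi_v(x)}.
$$
It is continuous, and it sends $x$ to the relative interior of the face
$\{v\colon x\in U_v\}$. In particular $p^{-1}(O_\sigma)=U_\sigma$.

The next theorem goes back to Leray~\cite{leray45}; see~\cite{bkrr23} for
the history of nerve theorems. We include the usual Mayer--Vietoris argument.

\begin{theorem}[homological Nerve Theorem]
\label{t:nerve}
The nerve map of an acyclic cover induces isomorphisms in homology.
\end{theorem}

\begin{proof}
Call an open set $O\subseteq K$ \emph{fine} if $p\colon p^{-1}(O)\to O$ induces
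isomorphisms in homology. Every $O_\sigma$ is fine, since $U_\sigma$ and
$O_\sigma$ are both empty or both have the homology of a point (over $\Z$, and
hence over $\Z_2$). If $O$, $O'$ and $O\cap O'$ are fine, then so is $O\cup
O'$, by the Mayer--Vietoris sequence and the five lemma. It follows by
induction on $n$ that every union $O_{\sigma_1}\cup\dots\cup O_{\sigma_n}$ is
fine, because the last set meets the union of the others in
$\bigcup_{j<n}O_{\sigma_j\cup\sigma_n}$. In particular $K$ is fine.
\end{proof}

\section{The method of proof}
\label{s:method}

\heading{Novikov's theorem.}
We start from the same result as~\cite{mtw11} and~\cite{tancer-tonkonog13}. It
first appeared in~\cite{vkf74}. The form below is contained
in~\cite[Theorem~3.1]{mtw11}; for a proof, see the appendix
of~\cite{nabutovsky95}.

\begin{theorem}[S.\,P.~Novikov]
\label{t:novikov}
For every $d\geq 5$ there is a computable sequence $\Sigma_1,\Sigma_2,\dots$ of
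closed triangulated $d$-manifolds such that each $\Sigma_i$ either is a PL
$d$-sphere or is not simply connected, and no algorithm determines from $i$
which alternative holds.
\end{theorem}

\heading{Deleting a vertex.}
The following two propositions show that representability distinguishes these
alternatives once a vertex is deleted.

\begin{proposition}
\label{p:sphere}
If $M$ is a PL $d$-sphere and $w$ is a vertex of $M$, then $M-w$ is the nerve
of a cover by balls in $\R^d$.
\end{proposition}

\begin{proposition}
\label{p:fund}
Let $M$ be a closed triangulated $d$-manifold, $d\geq 2$, and let $w$ be a
vertex whose link is an induced subcomplex of $M$. If $M-w$ is the nerve of an
acyclic cover in $\R^d$, then $M$ is simply connected.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:variants}]
Given $i$, compute the barycentric subdivision $M_i:=\sd\Sigma_i$, choose any
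vertex $w$ of $M_i$, and put $K_i:=M_i-w$. The link of $w$ is induced. Indeed,
the faces of $M_i$ are the sets of pairwise comparable nonempty faces of
$\Sigma_i$, and if every member of such a set is comparable with $w$, then $w$
can be added to it.

If $\Sigma_i$ is a PL sphere, then $K_i$ is the nerve of a cover by balls in
$\R^d$, by Proposition~\ref{p:sphere}. If not, then $K_i$ is not the nerve of
any acyclic cover in $\R^d$, by Proposition~\ref{p:fund}. Covers by balls are
good, and good covers are acyclic. So an algorithm recognizing the nerves of
any one of these three kinds of covers would contradict
Theorem~\ref{t:novikov}.
\end{proof}

\section{Punctured spheres are topologically representable}
\label{s:sphere}

\begin{proof}[Proof of Proposition~\ref{p:sphere}]
Take the open stars $O_v$ in $M$ of all vertices $v\neq w$. They are open
subsets of the complement of the point $w$ in $M$, which is homeomorphic to
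$\R^d$. Their nerve is $M-w$ and their nonempty intersections $O_\sigma$ are
contractible, so they form a good cover.

Moreover, the link of a $k$-face $\sigma$ of a PL $d$-sphere is a
$(d-k-1)$-sphere. The set $O_\sigma$ is homeomorphic to the product of the
relative interior of $\sigma$ with the open cone over this link, that is, to
$\R^k\times\R^{d-k}$.
\end{proof}

\section{Representability forces a trivial fundamental group}
\label{s:fund}

We now prove Proposition~\ref{p:fund}. Let $K:=M-w$, let $L$ be the link of
$w$, and let $\{U_v\}_{v\in V(K)}$ be an acyclic cover in $\R^d$ with nerve
$K$. Since $L$ is induced, the subfamily $\{U_v\}_{v\in V(L)}$ has nerve $L$.
Denote the unions of these two covers by $W$ and $A$, and their nerve maps by
$$
p\colon W\to K\qquad\text{and}\qquad q\colon A\to L.
$$
By Theorem~\ref{t:nerve}, both $p_*$ and $q_*$ are isomorphisms.

\heading{First step. A region with connected boundary.}
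Choose a grid $(d-1)$-cycle $z$ in $A$ with $q_*[z]=[L]$. We may assume that
its support $Y$ is connected. Indeed, the parts of $z$ in the components of $Y$
are cycles, and since $H_{d-1}(L)=\{0,[L]\}$, at least one of them is mapped to
$[L]$.

For $x\in A$, both $p(x)$ and $q(x)$ lie in the face $\{v\colon x\in U_v\}$ of
$K$. So $p|_A$ and $q$ are linearly homotopic as maps into $K$. The cycle $[L]$
is the boundary of the sum of all $d$-faces of $K$, and therefore $p_*[z]=0$.
Hence $z$ is null-homologous in $W$.

After refining the grid, we can write $z=\partial c$ for a grid $d$-chain $c$
in $W$. Let $N\subseteq W$ be the support of $c$. This is a finite union of
cubes. Its topological boundary is the union of the $(d-1)$-cells lying in
exactly one cube of $c$, which is $Y$.

\heading{Second step. Restoring the deleted vertex.}
For $v\in V(M)$ define the open set
$$
U'_v:=
\begin{cases}
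\R^d\setminus N & \text{if } v=w,\\
U_v & \text{if } v\in V(L),\\
U_v\cap\interior N & \text{otherwise.}
\end{cases}
$$
These sets cover all of $\R^d$, because $\interior N\subseteq W$ and
$Y\subseteq A$. Consider the indices $v$ with $x\in U'_v$ for a given point
$x$. If $x\in N$, they form a face of $K$. If $x\notin N$, they consist of $w$
and a (possibly empty) face of $L$. So the nerve of $\{U'_v\}$ is a subcomplex
of $M$.

The new cover need not be acyclic, but we only use its nerve map
$f\colon\R^d\to M$. It satisfies
$$
f(N)\subseteq K\qquad\text{and}\qquad f|_Y=q|_Y,
$$
the latter because $Y$ meets only the unchanged sets $U'_v=U_v$ with $v\in
V(L)$.

\heading{Third step. Lifting.}
Let $\pi\colon\widetilde M\to M$ be the universal covering, with the lifted
triangulation, and put $\widetilde K:=\pi^{-1}(K)$. Since $\R^d$ is simply
connected, $f$ lifts to a map $\tilde f\colon\R^d\to\widetilde M$.

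The cone $w*L$ is simply connected too. Thus its preimage is a disjoint union
of cones $\tilde w*\widetilde L$, one for each vertex $\tilde w\in\pi^{-1}(w)$,
and $\pi$ maps each of them isomorphically onto $w*L$. As $Y$ is connected and
$f(Y)\subseteq L$, the set $\tilde f(Y)$ lies in the base $\widetilde L$ of a
single such cone $\tilde w*\widetilde L$. From $q_*[z]=[L]$ we get
$(\tilde f|_Y)_*[z]=[\widetilde L]$ in $H_{d-1}(\widetilde L)$.

But $z$ bounds in $N$, and $\tilde f(N)\subseteq\widetilde K$. Hence
$[\widetilde L]=\partial b$ for some simplicial $d$-chain $b$ of
$\widetilde K$. Then
$$
b+\tilde w*[\widetilde L]
$$
is a nonzero $d$-cycle of $\widetilde M$, and $\tilde w$ is the only vertex
above $w$ that occurs in it. By (M1) this cycle contains every $d$-face of
$\widetilde M$, so every vertex of $\widetilde M$ occurs in it. Therefore
$\pi^{-1}(w)=\{\tilde w\}$. The universal covering has one sheet, and $M$ is
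simply connected. \qed

\begin{remark}
Tancer and Tonkonog conjectured that a complex PL embeds into $\R^d$ whenever
its barycentric subdivision is topologically
$d$-representable~\cite[Section~3]{tancer-tonkonog13}. They left this open even
for the complex $B_i$ obtained by removing one $d$-face from $\Sigma_i$, which
is why they added a collar. Proposition~\ref{p:fund} settles that case. We have
$\sd B_i=(\sd\Sigma_i)-w$, where $w$ is the barycentre of the removed face. If
this complex is topologically $d$-representable, then $\Sigma_i$ is simply
connected, and hence a PL sphere. So $B_i$ is a PL
$d$-ball~\cite[Corollary~3.13]{rourke-sanderson72}.
\end{remark}

\section{Remaining questions}

The assumption $d\geq 5$ enters the proof only through
Theorem~\ref{t:novikov}. A four-dimensional version of that theorem would
therefore extend Theorems~\ref{t:main} and~\ref{t:variants} to $d=4$. However,
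recognition of the $4$-sphere is a well-known open problem;
see~\cite{fhk26}.

Our complexes $K_i$ have dimension $d$, as do those
in~\cite{tancer-tonkonog13}, while embeddability into $\R^d$ is undecidable
already for complexes of dimension $d-1$~\cite{mtw11}. Our argument does not
answer the following case of a question from~\cite{tancer-tonkonog13}.

\begin{question}
For $d\geq 5$, is topological $d$-representability undecidable for complexes of
dimension $d-1$?
\end{question}

\begin{thebibliography}{BKRR23}

\bibitem[BKRR23]{bkrr23}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expo. Math.}, 41, 2023. arXiv:2203.03571.

\bibitem[CFS19]{cfs19}
A.~Chen, F.~Frick, and A.~Shiu.
Neural codes, decidability, and a new local obstruction to convexity.
\emph{SIAM J. Appl. Algebra Geom.}, 3(1):44--66, 2019. arXiv:1803.11516.

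\bibitem[FHK26]{fhk26}
S.~Friedl, T.~Hirsch, and M.~Kegel.
The unsolvability of the homeomorphism problem.
Preprint, arXiv:2603.23630, 2026.

\bibitem[Hat02]{hatcher02}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[Hel30]{helly30}
E.~Helly.
\"Uber Systeme von abgeschlossenen Mengen mit gemeinschaftlichen Punkten.
\emph{Monatsh. Math. Phys.}, 37:281--302, 1930.

\bibitem[Ler45]{leray45}
J.~Leray.
Sur la forme des espaces topologiques et sur les points fixes des
repr\'esentations.
\emph{J. Math. Pures Appl.}, 24:95--167, 1945.

\bibitem[MTW11]{mtw11}
J.~Matou\v{s}ek, M.~Tancer, and U.~Wagner.
Hardness of embedding simplicial complexes in $\R^d$.
\emph{J. Eur. Math. Soc.}, 13(2):259--295, 2011. arXiv:0807.0336.

\bibitem[Mun84]{munkres84}
J.~R. Munkres.
\emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.

\bibitem[Nab95]{nabutovsky95}
A.~Nabutovsky.
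Einstein structures: existence versus uniqueness.
\emph{Geom. Funct. Anal.}, 5(1):76--91, 1995.

\bibitem[PP26]{patak-patakova26}
P.~Pat\'ak and Z.~Pat\'akov\'a.
Helly-type problems from a topological perspective.
Preprint, arXiv:2602.07552, 2026.

\bibitem[RS72]{rourke-sanderson72}
C.~P. Rourke and B.~J. Sanderson.
\emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem[Tan13]{tancer13}
M.~Tancer.
Intersection patterns of convex sets via simplicial complexes: a survey.
In \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.
arXiv:1102.0417.

\bibitem[TT13]{tancer-tonkonog13}
M.~Tancer and D.~Tonkonog.
Nerves of good covers are algorithmically unrecognizable.
\emph{SIAM J. Comput.}, 42(4):1697--1719, 2013. arXiv:1205.6082.

\bibitem[VKF74]{vkf74}
I.~A. Volodin, V.~E. Kuznetsov, and A.~T. Fomenko.
The problem of discriminating algorithmically the standard three-dimensional
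sphere.
\emph{Russian Math. Surveys}, 29(5):71--172, 1974.

\end{thebibliography}

\end{document}
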